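\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\m}{\mathfrak m}
\newcommand{\um}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Products of vector-valued functions in $\BMO$ and $\cH^1$]{Bilinear decomposition of products of vector-valued functions in $\BMO(\R^n)$ and $\cH^1(\R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Grellier and Ky proved that the product of $f\in\cH^1(\R^n)$ and $g\in\BMO(\R^n)$ is the sum of two continuous bilinear operators, with values in $L^1$ and in $\cH^{\log}$. We extend this theorem to functions with values in Banach spaces $X$ and $Y$, multiplied by a bounded bilinear map $X\times Y\to Z$, and we find its exact range of validity. When $Z$ is complemented in its bidual, the two operators exist if and only if a certain inequality for dyadic martingales holds. They exist whenever $X$ and one of $Y,Z$ are UMD spaces. This covers operator-valued $g$, for which the original operators are unbounded. The operator-valued theorem holds on $\ell^2(X)$ if and only if $X$ is UMD. For $d\times d$ matrices the best constants have order $1$, $\log d$ or $(\log d)^2$, according as the matrix is the $\BMO$ factor, the $\cH^1$ factor, or both.
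\end{abstract}
\maketitle

\section{Introduction}

The pointwise product of $f\in\cH^1(\R^n)$ and $g\in\BMO(\R^n)$ may fail to be locally integrable. Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ} defined it as a distribution and wrote it as an integrable function plus an element of a Hardy--Orlicz space. They conjectured that the two terms can be chosen linear in each factor. Bonami, Grellier and Ky \cite[Theorem 1.1]{BGK} proved this with a better target space:
\begin{equation}\label{split}
fg=S(f,g)+T(f,g),
\end{equation}
where $S$ and $T$ are continuous bilinear operators into $L^1(\R^n)$ and $\cH^{\log}(\R^n)$. The target has since been shown to be sharp, through factorization in dimension one \cite{BK} and weak factorization in higher dimensions \cite{BFGK}. The theorem has been carried over to $\cH^p$ \cite{BCKLYY}, to spaces of homogeneous type \cite{FYL}, to martingales \cite{BJXYZ,BXZZ} and, recently, to Hardy--Orlicz spaces of critical type \cite{ZF}. These extensions concern scalar functions.

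Our purpose is to allow Banach spaces of coefficients, and to decide when \eqref{split} survives. Let $X,Y,Z$ be complex Banach spaces. We call \emph{product} a bounded bilinear map $\beta:X\times Y\to Z$, and write $u\cdot v=\beta(u,v)$. For $f\in\cH^1(X)$ and $g\in\BMO(Y)$, the distribution $fg$ always belongs to $L^1(Z)+\cH^{\log}(Z)$; see Section 2. So the whole question is bilinearity. We say that $\beta$ \emph{splits} if \eqref{split} holds with bounded bilinear operators
$$S:\cH^1(X)\times\BMO(Y)\to L^1(Z),\qquad T:\cH^1(X)\times\BMO(Y)\to\cH^{\log}(Z).$$
No form is prescribed for $S$ and $T$. We let $\sigma(\beta)$ be the infimum of $\|S\|+\|T\|$.

The answer is given in terms of dyadic martingales. For a function $f$ on $\Omega_N=\{-1,1\}^N$, let $f_j$ be its conditional expectation given the first $j$ signs, and let $\Delta_jf=f_j-f_{j-1}$. Given a second bounded bilinear map $\gamma:X\times Y\to Z^{**}$, put
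\begin{equation}\label{B}
B_\gamma(f,g)=\sum_{j=1}^N\Big(\Delta_jf\cdot\Delta_jg+\gamma(f_{j-1},\Delta_jg)\Big).
\end{equation}
Let $K(\gamma)\in[0,\infty]$ be the best constant such that
$$\E\,|B_\gamma(f,g)|\le K(\gamma)\,\|f\|_\infty\|g\|_\infty$$
for all $N$, all $f:\Omega_N\to X$ and all $g:\Omega_N\to Y$.

\begin{theorem}\label{main}
Let $\beta:X\times Y\to Z$ be a product.
\begin{enumerate}
\item[(a)] If $K(\gamma)<\infty$ for some $\gamma:X\times Y\to Z$, then $\beta$ splits and $\sigma(\beta)\le C_nK(\gamma)$.
\item[(b)] If $\beta$ splits by means of $S$ and $T$, there is $\gamma:X\times Y\to Z^{**}$ with $K(\gamma)\le 84\,\|S\|$.
\end{enumerate}
In particular, when $Z$ is complemented in $Z^{**}$, the product splits if and only if $K(\gamma)<\infty$ for some $\gamma:X\times Y\to Z$.
\end{theorem}

The last assertion follows by composing $\gamma$ with the projection; it applies to all dual spaces. The theorem of \cite{BGK} is the case $X=Y=Z=\C$, $\gamma=0$ of (a).

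Next we relate the criterion to the geometry of the spaces. We write $\um(X)$ for the UMD constant of $X$.

\begin{theorem}\label{umd}
\leavevmode
\begin{enumerate}
\item[(a)] If $X$ and at least one of $Y,Z$ are UMD spaces, then every product $\beta:X\times Y\to Z$ splits, and
$$\sigma(\beta)\le C_n\|\beta\|\,\um(X)\min\{\um(Y),\um(Z)\}.$$
\item[(b)] Let $1<p<\infty$, let $X$ be any Banach space and $\widetilde X=\ell^p(X)$. The action $\widetilde X\times\cL(\widetilde X)\to\widetilde X$ splits if and only if $X$ is a UMD space.
\item[(c)] The duality $\ell^1\times\ell^\infty\to\C$ and the scalar multiplication $\ell^1\times\C\to\ell^1$ do not split.
\end{enumerate}
\end{theorem}

Part (a) allows $Y=\cL(X,Z)$ with its usual norm, without any $R$-boundedness assumption. Part (c) shows that the conjecture of \cite{BIJZ} is false for general coefficients. We do not know whether $\widetilde X$ can be replaced by $X$ itself in the ``only if'' part of (b).

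Finally, we find the exact order of the constants for the space $M_d$ of $d\times d$ matrices with the operator norm. Here $\C^d$ is Euclidean.

\begin{theorem}\label{matrix}
Let $d\ge2$. For the usual matrix products, and up to constants that depend only on $n$,
$$\sigma(\beta)\simeq\begin{cases}
1&\text{on }\ \cH^1(\C^d)\times\BMO(M_d),\\
\log d&\text{on }\ \cH^1(M_d)\times\BMO(\C^d),\\
(\log d)^2&\text{on }\ \cH^1(M_d)\times\BMO(M_d).
\end{cases}$$
\end{theorem}

The freedom to choose $\gamma$ matters. In the first case the operator $S$ of \cite{BGK} has norm at least $c\log d$ (Remark \ref{wavelet}), and one has to move a paraproduct from $T$ to $S$. That a sum of two operator-valued paraproducts can be bounded when neither of them is was shown by Blasco and Pott \cite{BP}, Hong, Liu and Mei \cite{HLM} and, in UMD spaces, Hyt\"onen \cite{Hy}. Our Lemma \ref{random} is essentially Hyt\"onen's argument. Averaging over dyadic grids goes back to Garnett and Jones \cite{GJ}, and the use of triangular truncation against matrix paraproducts is due to Mei \cite{Mei}. The main new point is Theorem \ref{main}(b), which extracts a martingale inequality from an arbitrary pair $(S,T)$. Its last step adapts Bourgain's transference \cite{Bo}.

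Section 2 defines the spaces and the product. Sections 3 and 4 contain the prerequisites on martingales and the $L^r$ estimates. The two parts of Theorem \ref{main} are proved in Sections 5 and 6, and the remaining statements in Section 7.

\section{The space $\cH^{\log}(Z)$ and the definition of the product}

Norms of vectors are written $|\cdot|$, and functions are Bochner measurable. Constants $C$ do not depend on the Banach spaces. A cube $Q$ has center $x_Q$ and side $\ell_Q$, the mean of $g$ on $Q$ is $g_Q$, and $Q_0=[0,1)^n$.

An \emph{atom} related to $Q$ is a function $a$ supported in $Q$, with mean zero and $|a|\le|Q|^{-1}$. The space $\cH^1(X)$ consists of the sums $f=\sum\mu_ia_i$ of $X$-valued atoms with $\sum|\mu_i|<\infty$, and is normed by the infimum of $\sum|\mu_i|$. The space $\BMO(Y)$ is normed by
$$\|g\|_{\BMO^+}=|g_{Q_0}|+\|g\|_{\BMO},\qquad \|g\|_{\BMO}=\sup_Q\frac1{|Q|}\int_Q|g-g_Q|.$$
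The John--Nirenberg inequality applies to the scalar function $|g-g_Q|$.

Following \cite{BGK}, let $\|\varphi\|_{L^{\log}}$ be the infimum of the $\lambda>0$ such that
$$\int_{\R^n}\frac{|\varphi(x)|/\lambda}{\log(e+|x|)+\log(e+|\varphi(x)|/\lambda)}\,dx\le1.$$
For a $Z$-valued tempered distribution $h$, let $\cM h=\sup|h*\Phi_t|$. The supremum is over $t>0$ and over Schwartz functions $\Phi$ with $|\Phi|+|\nabla\Phi|\le(1+|x|)^{-n-1}$, and $\Phi_t=t^{-n}\Phi(\cdot/t)$. The space $\cH^{\log}(Z)$ is defined by the quasi-norm $\|\cM h\|_{L^{\log}}$. It embeds continuously in the tempered distributions, since $|\langle h,\varphi\rangle|\le C_\varphi\inf_{Q_0}\cM h$.

We use two scalar results. The first is the generalized H\"older inequality \cite[Proposition 2.1]{BGK}:
\begin{equation}\label{holder}
\|\varphi b\|_{L^{\log}}\le C\|\varphi\|_1\|b\|_{\BMO^+}.
\end{equation}
The second is part of Ky's duality theorem \cite{Ky}. For $\varphi\in C_c^\infty(\R^n)$,
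\begin{equation}\label{dual}
|\langle h,\varphi\rangle|\le C\|h\|_{\cH^{\log}}\|\varphi\|_{\BMO^{\log}},
\end{equation}
where
$$\|\varphi\|_{\BMO^{\log}}=\sup_Q\frac{|\log\ell_Q|+\log(e+|x_Q|)}{|Q|}\int_Q|\varphi-\varphi_Q|.$$

Put $k_Q(x)=\ell_Q(\ell_Q+|x-x_Q|)^{-n-1}$. For an atom $a$ related to $Q$,
\begin{equation}\label{classical}
\cM a\le Ck_Q,\qquad \int k_Q\le C,\qquad\int|g-g_Q|\,k_Q\le C\|g\|_{\BMO}.
\end{equation}
If $b$ is supported in $Q$ and has mean zero, and $r>1$, then
\begin{equation}\label{ratom}
\|\cM b\|_1\le C_r|Q|^{1-1/r}\|b\|_r.
\end{equation}
These estimates are classical \cite{St}. Their proofs use only the triangle inequality in the space of values.

\begin{lemma}\label{product}
Let $f=\sum\mu_ia_i\in\cH^1(X)$, with $a_i$ related to $Q_i$, and let $g\in\BMO(Y)$. The series $fg:=\sum\mu_i\,a_i\cdot g$ converges in the sense of distributions, and its sum does not depend on the decomposition of $f$. Moreover,
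\begin{equation}\label{nonlinear}
fg=\sum\mu_i\,a_i\cdot(g-g_{Q_i})+\sum\mu_i\,a_i\cdot g_{Q_i},
\end{equation}
where the two sums are bounded, in $L^1(Z)$ and $\cH^{\log}(Z)$ respectively, by $C\|\beta\|\,\|g\|_{\BMO^+}\sum|\mu_i|$.
\end{lemma}

\begin{proof}
The $L^1$ bound is clear. By \eqref{classical}, the grand maximal function of any partial sum of the second series is at most $C\|\beta\|$ times
$$\sum|\mu_i||g_{Q_i}|k_{Q_i}\le|g|\sum|\mu_i|k_{Q_i}+\sum|\mu_i||g-g_{Q_i}|k_{Q_i}.$$
We estimate the right side in $L^{\log}$ by \eqref{holder} and \eqref{classical}. For a single atom this gives
$$\Big|\int\varphi\;a\cdot g\Big|\le C_\varphi\|\beta\|\,\|g\|_{\BMO^+}$$
for every Schwartz function $\varphi$. Hence the series converge, with the stated bounds.

The truncations $g^N=g\min(1,N/|g|)$ are bounded in $\BMO^+$ uniformly in $N$, because radial retractions are $2$-Lipschitz. By dominated convergence, $fg$ is the limit in the sense of distributions of the integrable functions $f\cdot g^N$. So it depends only on $f$ and $g$.
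\end{proof}

Thus $fg$ is bilinear. It is the pointwise product when $g$ is bounded, and it is the product of \cite{BIJZ,BGK} in the scalar case. The two terms of \eqref{nonlinear}, however, depend on the atoms chosen.

\section{Prerequisites on martingales}

Let $\eps_1,\dots,\eps_N$ be the coordinates of $\Omega_N$. We start from the identity
\begin{equation}\label{ito}
f\cdot g-f_0\cdot g_0=\sum_j\Delta_jf\cdot\Delta_jg+\sum_jf_{j-1}\cdot\Delta_jg+\sum_j\Delta_jf\cdot g_{j-1}.
\end{equation}
Each difference $\Delta_jf$ is $\eps_j$ times a function of the earlier signs. Therefore, for $h:\Omega_N\to Z^*$,
\begin{align}
\E\langle B_\gamma(f,g),h\rangle&=\sum_j\E\langle\Delta_jf\cdot\Delta_jg,h_{j-1}\rangle+\sum_j\E\langle\gamma(f_{j-1},\Delta_jg),\Delta_jh\rangle,\label{form}\\
\E\langle\Delta_jf\cdot g_{j-1},h\rangle&=\E\langle\Delta_jf\cdot g,\Delta_jh\rangle.\label{sym}
\end{align}
Taking $N=1$ in the definition of $K(\gamma)$ shows that
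\begin{equation}\label{trivial}
\|\beta\|\le K(\gamma),\qquad\|\gamma\|\le K(\gamma).
\end{equation}

A space $X$ is UMD if, for some $1<p<\infty$, one has $\|\sum\pm\Delta_jf\|_p\le C\|f\|_p$ for all $N$, all $f:\Omega_N\to X$ and all signs. The property does not depend on $p$, and $\um(X)$ is the best constant for $p=2$. It passes to $\ell^p(X)$ for $1<p<\infty$, and $\um(X^*)=\um(X)$. See \cite[Chapter 4]{HNVW} for these facts.

We pass from $\Omega_N$ to $\R^n$ by means of random grids. Let $\omega=(\omega_i)_{i\in\Z}$ be independent and uniformly distributed in $\{0,1\}^n$. Let $\mathcal P_{nk}$ be the partition of $\R^n$ into the cubes
$$2^{-k}(l+Q_0)+\sum_{i>k}2^{-i}\omega_i,\qquad l\in\Z^n.$$
Between $\mathcal P_{nk}$ and $\mathcal P_{n(k+1)}$ we insert $n-1$ partitions, by halving one coordinate at a time. This gives partitions $\mathcal P_j$, $j\in\Z$, in which each box is the union of two equal boxes of the next one. We write $E_j$ for the corresponding averaging operators, and again $\Delta_j=E_j-E_{j-1}$.

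A given cube $Q$ fails to lie in a cube of $\mathcal P_{nk}$ with probability at most $n2^k\ell_Q$. So almost surely there is a smallest cube $R$ of the grid containing $Q$. The ratio $\rho=|R|/|Q|$ exceeds $t$ with probability at most $Ct^{-1/n}$. In particular,
\begin{equation}\label{rho}
\E_\omega\,\rho^{1/(2n)}\le C.
\end{equation}

\section{The $L^r$ estimates for the product of two martingales}

We first show that the inequality defining $K(\gamma)$ improves itself. The proof is a standard sparse decomposition, as in \cite{La}.

\begin{lemma}\label{Lr}
Let $1<p,q<\infty$ and $1/r=1/p+1/q$, with $1<r<2$. Then
$$\|B_\gamma(f,g)\|_r\le C_{p,q}K(\gamma)\|f\|_p\|g\|_q.$$
\end{lemma}

\begin{proof}
Write $B=B_\gamma$ and $K=K(\gamma)$. A \emph{cell} is a subset $I$ of $\Omega_N$ obtained by fixing the first $k$ signs. It is a copy of $\Omega_{N-k}$, on which we have the corresponding operator $B^I$. The difference $B(f,g)-B^I(f|_I,g|_I)$ is constant on $I$. Hence $|B(f,g)|$ has mean oscillation at most $2K\|f\|_\infty\|g\|_\infty$ on each cell. The dyadic John--Nirenberg inequality gives
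\begin{equation}\label{L2}
\|B(f,g)\|_2\le CK\|f\|_\infty\|g\|_\infty.
\end{equation}

We build a family $\mathcal S$ of cells, starting from $\Omega_N$. The successors of $I\in\mathcal S$ are the maximal cells $J\subset I$ on which $|f|_J>4|f|_I$ or $|g|_J>4|g|_I$. They cover at most half of $I$. Let $f^I$ and $g^I$ be the functions on $I$ obtained by replacing $f$ and $g$ by their means on each successor. Then $|f^I|\le8|f|_I$ and $|g^I|\le8|g|_I$.

The restriction of the $j$-th term of \eqref{B} to a cell of generation $j-1$ depends only on the means of $f$ and $g$ on its two halves. Grouping cells according to the smallest member of $\mathcal S$ that contains them, we get
$$B(f,g)=\sum_{I\in\mathcal S}\mathbf 1_I\,B^I(f^I,g^I).$$
Let $w\ge0$, and let $M$ be the dyadic maximal operator. We apply \eqref{L2} on each $I$. The parts of the cells $I$ not covered by their successors are disjoint, so
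$$\E\big(|B(f,g)|w\big)\le CK\sum_{I\in\mathcal S}|I|\,|f|_I\,|g|_I\,(w^2)_I^{1/2}\le CK\,\E\big(M|f|\;M|g|\;(Mw^2)^{1/2}\big).$$
Since $r'>2$, the inequalities of H\"older and Doob bound this by $CK\|f\|_p\|g\|_q\|w\|_{r'}$.
\end{proof}

The next lemma reduces Theorem \ref{umd}(a) to Theorem \ref{main}(a).

\begin{lemma}\label{random}
One has $K(0)\le\|\beta\|\um(X)\um(Y)$ and $K(\beta)\le3\|\beta\|\um(X)\um(Z)$.
\end{lemma}

\begin{proof}
Let $f,g,h$ be bounded by $1$. For independent random signs $\eta_j$, put $f^\eta=\sum\eta_j\Delta_jf$. Then $B_0(f,g)=\E_\eta\,f^\eta\cdot g^\eta$, and the first bound follows from the Schwarz inequality. By \eqref{ito} and \eqref{sym},
$$\E\langle B_\beta(f,g),h\rangle=\E\langle f\cdot g-f_0\cdot g_0,h\rangle-\E_\eta\E\langle f^\eta\cdot g,h^\eta\rangle.$$
The right side is bounded by $2\|\beta\|+\|\beta\|\um(X)\um(Z^*)$.
\end{proof}

\section{Products of functions in $\cH^1(X)$ and $\BMO(Y)$}

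We prove Theorem \ref{main}(a). Let $\gamma$ take values in $Z$, with $K=K(\gamma)<\infty$. For $f\in L^1(X)$ and $g\in\BMO(Y)$, define
$$S_N^\omega(f,g)=\sum_{|j|\le N}\Big(\Delta_jf\cdot\Delta_jg+\gamma(E_{j-1}f,\Delta_jg)\Big),\qquad S_N=\E_\omega S_N^\omega.$$
For $|j|\le N$ the functions $\Delta_jg$ are locally bounded, uniformly in $\omega$. So $S_N(\cdot,g)$ is continuous from $L^1(X)$ to $L^1_{\rm loc}(Z)$.

\begin{lemma}\label{atom}
Let $a$ be an atom related to $Q$. Then $S_N(a,g)$ converges in $L^1(Z)$ to a function $S(a,g)$, and
$$\sup_N\|S_N(a,g)\|_1+\big\|\cM\big(a\cdot(g-g_Q)-S(a,g)\big)\big\|_1\le CK\|g\|_{\BMO}.$$
\end{lemma}

We first deduce the theorem. Let $f=\sum\mu_ia_i$. By continuity, $S_N(f,g)=\sum\mu_iS_N(a_i,g)$. By the lemma this converges in $L^1(Z)$ to $S(f,g):=\sum\mu_iS(a_i,g)$. As a limit of bilinear operators, $S$ is bilinear, and
$$\|S(f,g)\|_1\le CK\|f\|_{\cH^1}\|g\|_{\BMO}.$$
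The operator $T(f,g)=fg-S(f,g)$ is bilinear too, and
$$T(f,g)=\sum\mu_i\big(a_i\cdot(g-g_{Q_i})-S(a_i,g)\big)+\sum\mu_i\,a_i\cdot g_{Q_i}.$$
The first sum has an integrable grand maximal function by Lemma \ref{atom}. The second is estimated in Lemma \ref{product}. With \eqref{trivial} we get $\|T\|\le CK$, as required.

\begin{proof}[Proof of Lemma \ref{atom}]
Assume $\|g\|_{\BMO}\le1$, and choose
$$\frac1p=1-\frac1{2n},\qquad\frac1q=\frac1{4n},\qquad\frac1r=1-\frac1{4n}.$$
Fix $\omega$, and let $R\in\mathcal P_{j_0}$ and $\rho$ be as in \eqref{rho}. Norms on $R$ are taken with respect to $dx/|R|$.

Since $E_ja=0$ for $j\le j_0$, the function $S_N^\omega(a,g)$ is supported in $R$, and it vanishes if $N\le j_0$. For $N>j_0$, we identify the boxes of $\mathcal P_N$ in $R$ with the points of $\Omega_{N-j_0}$. Then
$$S_N^\omega(a,g)=B_\gamma(E_Na,\;E_Ng-E_{j_1}g),\qquad j_1=\max(j_0,-N-1).$$
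We have $\|a\|_{L^p(R)}\le|R|^{-1}\rho^{1/(2n)}$ and $\|g-g_R\|_{L^q(R)}\le C$. Lemma \ref{Lr} gives
\begin{equation}\label{local}
\|S_N^\omega(a,g)\|_{L^r(R)}\le CK|R|^{-1}\rho^{1/(2n)}.
\end{equation}

For large $N$ we have $E_{j_1}g=g_R$ on $R$. Also $E_Na\to a$ in $L^p(R)$ and $E_Ng\to g$ in $L^q(R)$. By Lemma \ref{Lr} and bilinearity, $S_N^\omega(a,g)$ converges in $L^r(R)$ to a function $S^\omega(a,g)$. The terms involving $\gamma$ have mean zero, and differences of distinct orders are orthogonal. Hence
$$\int S^\omega(a,g)=\lim_N\int_RE_Na\cdot(E_Ng-g_R)=\int a\cdot(g-g_Q).$$

So $b^\omega=a\cdot(g-g_Q)-S^\omega(a,g)$ is supported in $R$ and has mean zero. It satisfies the bound \eqref{local}, because
$$\|a\cdot(g-g_Q)\|_{L^r(R)}\le C\|\beta\|\,|R|^{-1}\rho^{1/(4n)}.$$
By \eqref{local} and \eqref{ratom},
$$\sup_N\|S_N^\omega(a,g)\|_{L^1(\R^n)}+\|\cM b^\omega\|_{L^1(\R^n)}\le CK\rho^{1/(2n)}.$$
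The right side is integrable in $\omega$ by \eqref{rho}. We conclude by dominated convergence and the inequality $\cM(\E_\omega b^\omega)\le\E_\omega\cM b^\omega$.
\end{proof}

\section{Necessity of the martingale inequality}

We now prove Theorem \ref{main}(b). Let $S$ and $T$ be any pair of operators that splits $\beta$. The plan is to attach a symbol to $S$ and to compute its means in the three regions where one frequency is much smaller than the other two. Two of these means are forced, and the third one defines $\gamma$.

In this section a \emph{polynomial} is a finite sum $F=\sum_{\xi\in\Q}\widehat F(\xi)e_\xi$, with $e_\xi(t)=e^{2\pi i\xi t}$. We regard it as a function on $\R^n$ that depends only on $x_1$, and we put $\tau_tF=F(\cdot+t)$. Let
$$JF=(F-F_{Q_0})\mathbf 1_{Q_0}.$$
Fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_0$. For polynomials $F,G,H$ with values in $X,Y,Z^*$, define
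$$\Lambda(F,G,H)=\Av_t\int\big\langle S(J\tau_tF,\tau_tG),\,\chi\,\tau_tH\big\rangle\,dx,$$
where $\Av_t$ is the mean over a common period. Since $\|JF\|_{\cH^1}\le2\|F\|_\infty$ and $\|G\|_{\BMO^+}\le3\|G\|_\infty$, we have
\begin{equation}\label{Lambda}
|\Lambda(F,G,H)|\le6\|S\|\,\|F\|_\infty\|G\|_\infty\|H\|_\infty.
\end{equation}
The mean in $t$ cancels all terms whose frequencies do not add up to zero. Thus
$$\Lambda(F,G,H)=\sum_{\xi+\eta+\zeta=0}m(\xi,\eta)\big(\widehat F(\xi),\widehat G(\eta),\widehat H(\zeta)\big),$$
where each $m(\xi,\eta)$ is a trilinear form on $X\times Y\times Z^*$ of norm at most $6\|S\|$.

The group of maps $s\mapsto as+b$ of $\Q$, with $a\ne0$, is solvable, hence amenable. So there is a mean $\m$ on the bounded functions on $\Q$ that is invariant under all these maps. A bounded set has infinitely many disjoint translates, and therefore
$$|\m(\varphi)|\le\limsup_{|s|\to\infty}|\varphi(s)|.$$
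We take means of trilinear forms separately at each triple of vectors, and set
$$m_X(\xi)=\m_s\,m(\xi,s),\qquad m_Y(\eta)=\m_s\,m(s,\eta),\qquad m_Z(\zeta)=\m_s\,m(s,-s-\zeta).$$

\begin{lemma}\label{means}
One has $\m(m_Y)=0$ and $\m(m_Z)(u,v,w)=\langle u\cdot v,w\rangle$.
\end{lemma}

We postpone the proof and finish that of the theorem. Define $\gamma:X\times Y\to Z^{**}$ by
$$\langle\gamma(u,v),w\rangle=\m(m_X)(u,v,w).$$
Both $\|\gamma\|$ and, by the lemma, $\|\beta\|$ are at most $6\|S\|$.

Let $f,g,h$ be functions on $\Omega_N$ with values in $X,Y,Z^*$, bounded by $1$ and of mean zero. Their Walsh expansions are affine in each variable, so they remain bounded by $1$ on $[-1,1]^N$. Let $\psi$ be a Fej\'er mean of $\operatorname{sign}\cos2\pi t$. It takes values in $[-1,1]$ and has only odd frequencies. Substituting $\psi(y_j)$ for $\eps_j$, we obtain trigonometric polynomials $f^\psi,g^\psi,h^\psi$ on $(\R/\Z)^N$, bounded by $1$. Their frequencies are nonzero vectors whose nonzero coordinates are odd.

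For $s\in\Q^N$, apply \eqref{Lambda} to $F(t)=f^\psi(y+ts)$, $G(t)=g^\psi(y+ts)$, $H(t)=h^\psi(y+ts)$, and integrate in $y$. This gives
\begin{equation}\label{transfer}
\Big|\sum_{k+l+l'=0}m(k\cdot s,\,l\cdot s)\big(\widehat{f^\psi}(k),\widehat{g^\psi}(l),\widehat{h^\psi}(l')\big)\Big|\le6\|S\|.
\end{equation}
We apply $\m$ to this finite sum in the variable $s_N$, then in $s_{N-1}$, and so on down to $s_1$.

Call \emph{order} of a frequency the index of its last nonzero coordinate. Since three odd numbers cannot add up to zero, the largest order in a triple $(k,l,l')$ is attained exactly twice. Suppose that $k$ and $l$ have order $j$, and that $l'$ has order $i<j$. By affine invariance, the mean in $s_j$ turns $m(k\cdot s,-k\cdot s-l'\cdot s)$ into $m_Z(l'\cdot s)$. The mean in $s_i$ then gives $\m(m_Z)$. In the same way we get $\m(m_Y)$ when $l$ has the smallest order, and $\m(m_X)$ when $k$ has.

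By Lemma \ref{means}, the sum in \eqref{transfer} has become
$$\sum_j\int\big\langle(\Delta_jf)^\psi\cdot(\Delta_jg)^\psi,h_{j-1}^\psi\big\rangle\,dy+\sum_j\int\big\langle\gamma\big(f_{j-1}^\psi,(\Delta_jg)^\psi\big),(\Delta_jh)^\psi\big\rangle\,dy.$$
We let $\psi$ tend to $\operatorname{sign}\cos2\pi t$ and use \eqref{form}. We obtain $|\E\langle B_\gamma(f,g),h\rangle|\le6\|S\|$.

For arbitrary $f,g,h$ bounded by $1$, we write
\begin{align*}
\E\langle B_\gamma(f,g),h\rangle={}&\E\langle B_\gamma(f-f_0,g-g_0),h-h_0\rangle\\
&+\E\langle(f-f_0)\cdot(g-g_0),h_0\rangle+\E\langle\gamma(f_0,g-g_0),h\rangle.
\end{align*}
This is at most $48\|S\|+4\|\beta\|+2\|\gamma\|\le84\|S\|$ in modulus. Since $Z^*$ norms $Z^{**}$, we have $K(\gamma)\le84\|S\|$.

\smallskip

The proof of Lemma \ref{means} requires peak functions that are small in the dual of $\cH^{\log}$. For $P$ of period $1$ we write $P_\lambda(t)=P(\lambda t)$. We denote by $\Gamma_L(t)=\sin^2(\pi Lt)/(L\sin^2\pi t)$ the Fej\'er kernel.

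\begin{lemma}\label{peak}
There are scalar polynomials $P^N$ of period $1$ such that $0\le P^N\le1$, $P^N(0)=1$ and $P^N(t)\to0$ for $t\notin\Z$, and such that, for each rational $\lambda>0$,
$$\lim_{N\to\infty}\sup_t\|\chi\,\tau_tP^N_\lambda\|_{\BMO^{\log}}=0.$$
\end{lemma}

\begin{proof}
Let $W=\sum_{j=1}^Nj^{-1}2^{-j}\Gamma_{2^j}$ and $P^N=W/W(0)$. Here $W(0)=\sum_{j\le N}1/j$ tends to infinity, while $W(t)$ stays bounded for $t\notin\Z$. So it suffices to bound $\chi\tau_tW_\lambda$ in $\BMO^{\log}$, uniformly in $N$ and $t$.

Let $\delta$ be the distance from $t$ to $\Z$. From $|\Gamma_L'(t)|\le C\min(L^2,\delta^{-2})$ we get
$$|W'(t)|\le\frac C{\delta\log(e/\delta)},\qquad\text{and also}\quad\int_0^1W\le1.$$
It follows that the mean oscillation of $W$ on an interval of length $\ell\le1/8$ is at most $C/\log(e/\ell)$. This is immediate if the interval is at distance at least $\ell$ from $\Z$. Otherwise it lies in $[-2\ell,2\ell]$ modulo $1$, and we use that $W$ is even and
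$$\int_0^{2\ell}|W(t)-W(2\ell)|\,dt\le\int_0^{2\ell}t|W'(t)|\,dt\le\frac{C\ell}{\log(e/\ell)}.$$

Thus $V=\tau_tW_\lambda$ has mean oscillation at most $C_\lambda/\log(e/\ell)$ on cubes of side $\ell\le1$. By telescoping, its mean on such a cube is at most $C_\lambda\log(e/\ell)$. The mean oscillation of $\chi V$ there is at most
$$C_\lambda/\log(e/\ell)+C_\lambda\,\ell\log(e/\ell).$$
For $\ell>1$ it is at most $2\ell^{-n}\|\chi V\|_1\le C_\lambda\ell^{-n}$. Only cubes meeting the support of $\chi$ count, and for them $|x_Q|\le C(1+\ell)$. The required bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{means}]
We fix unit vectors $u,v,w$ and omit them from the notation, so that $m$ is scalar. For a rational $\lambda\neq0$, let $F_s(t)=e_s(t)\Gamma_L(\lambda t)$. We claim that, for fixed $L$ and $\lambda$,
\begin{equation}\label{packet}
\limsup_{|s|\to\infty}\ \Av_t\|J\tau_tF_s\|_{\cH^1}\le1.
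\end{equation}
Indeed, $\tau_tF_s$ is a unimodular constant times $e_s\phi$, where $\phi=\Gamma_L(\lambda(\cdot+t))$. Pack $Q_0$ with $\lfloor|s|\rfloor^n$ cubes $Q$ of side $1/|s|$, and let $A=\sum_Q\phi(x_Q)e_s\mathbf 1_Q$. Each $|Q|^{-1}e_s\mathbf 1_Q$ is an atom, so
$$\|A\|_{\cH^1}\le\int_0^1\phi+o(1).$$
The scalar function $J(e_s\phi)-A$ is supported in $Q_0$, has mean zero, and tends to $0$ in $L^2$. Hence it tends to $0$ in $\cH^1$. All this is uniform in $t$, and $\Av_t\int_0^1\phi=1$. This proves \eqref{packet}.

In what follows $P=\sum_kp_ke_k$ is a scalar polynomial of period $1$.

\smallskip
\emph{The mean of $m_Y$.} We have
$$\Lambda(F_s,P_\lambda,e_{-s})=\sum_kp_k\widehat\Gamma_L(k)\,m(s-\lambda k,\lambda k).$$
If $p_0=0$ and $|\lambda|\ge1$, then $\|\tau_tP_\lambda\|_{\BMO^+}\le2\|P\|_{\BMO(\R)}$. We apply $\m_s$, use \eqref{packet}, and let $L\to\infty$. This gives
$$\Big|\sum_{k\neq0}p_k\,m_Y(\lambda k)\Big|\le2\|S\|\,\|P\|_{\BMO}.$$
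Taking the mean in $\lambda$, we find $|P(0)|\,|\m(m_Y)|\le2\|S\|\,\|P\|_{\BMO}$. The Fej\'er means of $\log|2\sin\pi t|$ have mean zero, are bounded in $\BMO$, and are unbounded at $0$. Therefore $\m(m_Y)=0$.

\smallskip
\emph{The mean of $m_Z$.} Put $c=\langle u\cdot v,w\rangle$ and $\varphi=m_Z-c$. We now use
$$\Lambda(F_s,e_{-s},P_\lambda)=\sum_kp_k\widehat\Gamma_L(k)\,m(s-\lambda k,-s).$$
Applying $\m_s$ and letting $L\to\infty$ turns this into $\sum p_km_Z(\lambda k)$. By \eqref{packet}, the latter is at most $3\|S\|\,\|P\|_\infty$ in modulus. Hence
\begin{equation}\label{measure}
\Big|\sum_kp_k\varphi(\lambda k)\Big|\le\big(3\|S\|+|c|\big)\|P\|_\infty.
\end{equation}

On the other hand, we may replace $S(f,g)$ by $fg-T(f,g)$ in the definition of $\Lambda$. The mean of $\tau_tF_s$ on $Q_0$ tends to $0$ uniformly in $t$. So the product contributes $c\sum p_k\widehat\Gamma_L(k)+o(1)$ as $|s|\to\infty$. The contribution of $T$ is estimated by \eqref{dual} and \eqref{packet}. After the same passage to the limit,
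\begin{equation}\label{small}
\Big|\sum_kp_k\varphi(\lambda k)\Big|\le C\|T\|\sup_t\|\chi\,\tau_tP_\lambda\|_{\BMO^{\log}}.
\end{equation}

Let $\Sigma$ be the compact group of characters of the discrete group $\Q$. Every scalar polynomial has the form $P_\lambda$. So \eqref{measure} and the Riesz representation theorem give a finite measure $\nu$ on $\Sigma$ with
$$\varphi(\zeta)=\int_\Sigma\theta(\zeta)\,d\nu(\theta).$$
Let $\Sigma_\lambda=\{\theta:\theta(\lambda)=1\}$, and let $p_k^N$ be the coefficients of the polynomials of Lemma \ref{peak}. The functions $\theta\mapsto\sum_kp_k^N\theta(\lambda)^k$ tend boundedly to the indicator of $\Sigma_\lambda$. By \eqref{small}, $\nu(\Sigma_\lambda)=0$. The sets $\Sigma_{1/j!}$ decrease to the trivial character $1$, so $\nu(\{1\})=0$.

Finally, since $\sum_kp_k^N=1$, translation invariance gives
$$|\m(\varphi)|=\Big|\m_\zeta\sum_kp_k^N\varphi(\zeta+\lambda k)\Big|\le\int_\Sigma\Big|\sum_kp_k^N\theta(\lambda)^k\Big|\,d|\nu|(\theta).$$
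As $N\to\infty$ the right side tends to $|\nu|(\Sigma_\lambda)$. For $\lambda=1/j!$ and $j\to\infty$, this tends to $|\nu|(\{1\})=0$. Thus $\m(m_Z)=c$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{UMD spaces and matrices}

To use Theorem \ref{main}(b) we have to eliminate the unknown map $\gamma$. The following lemma is one way to do so.

\begin{lemma}\label{jumps}
Assume $K=K(\gamma)<\infty$. Let $f,g,h$ be functions on $\Omega_N$ with values in $X,Y,Z^*$, bounded by $1$. Suppose that for each $j$ one of $\Delta_jg$, $\Delta_jh$ vanishes identically. Then
$$\Big|\sum_j\E\langle\Delta_jf\cdot\Delta_jg,h\rangle\Big|\le K,\qquad\Big|\sum_j\E\langle\Delta_jf\cdot g,\Delta_jh\rangle\Big|\le3K.$$
\end{lemma}

\begin{proof}
The terms of \eqref{form} that contain $\gamma$ vanish, which gives the first bound. For the second, pair \eqref{ito} with $h$. The middle sum contributes nothing, and we conclude by \eqref{sym} and \eqref{trivial}.
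\end{proof}

\begin{proof}[Proof of Theorem \ref{umd}]
Part (a) follows from Lemma \ref{random} and Theorem \ref{main}(a). It contains the ``if'' part of (b). For the rest we work on $\Omega_{2N}$, with the signs named in the order $\delta_1,\eps_1,\dots,\delta_N,\eps_N$. We refer to each step of the filtration by the sign that it reveals.

\smallskip
\emph{Part (b).} Assume that the action splits, and let $K=K(\gamma)$ be given by Theorem \ref{main}(b). Identify $L^p(\Omega_N;X)$ with the first $2^N$ coordinates of $\ell^p(X)$. For $\eps\in\Omega_N$, the translation $U_\eps u=u(\eps\,\cdot)$ permutes these coordinates, and so defines an isometry of $\ell^p(X)$.

Let $u\in L^p(\Omega_N;X)$ and $v\in L^{p'}(\Omega_N;X^*)$ have norm $1$, and let $A\subset\{1,\dots,N\}$. Put $\eps_j'=\eps_j$ for $j\in A$ and $\eps'_j=\delta_j$ for $j\notin A$. Define
$$f=U_\eps u,\qquad g=U_{\eps\eps'},\qquad h=U_{\eps'}v.$$
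The function $g$ depends only on the products $\delta_j\eps_j$ with $j\notin A$. So its differences vanish except at the steps $\eps_j$ with $j\notin A$. At these steps the differences of $h$ vanish, and Lemma \ref{jumps} applies.

Walsh expansion shows that the difference of $f$ at step $\eps_j$ is $U_\eps\Delta_ju$, and that the difference of $h$ at step $\eps_j'$ is $U_{\eps'}\Delta_jv$. All their other differences are zero. Thus the second sum in Lemma \ref{jumps} equals
$$\sum_{j\in A}\E\big\langle U_{\eps\eps'}U_\eps\Delta_ju,U_{\eps'}\Delta_jv\big\rangle=\Big\langle\sum_{j\in A}\Delta_ju,\,v\Big\rangle.$$
Hence $\|\sum_{j\in A}\Delta_ju\|_p\le3K\|u\|_p$ for all $N$ and $A$, and $X$ is UMD.

\smallskip
\emph{Part (c).} Index the first $4^N$ coordinates of $\ell^1$ and $\ell^\infty$ by the points $(\delta',\eps')$ of $\Omega_{2N}$. Let $f(\delta,\eps)\in\ell^1$ be the unit vector of index $(\delta,\eps)$. Let $v=\operatorname{sign}\sum\delta_j$. Let $w(\delta,\eps)\in\ell^\infty$ have the coordinates
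$$\delta'_1+\sum_{j=1}^{N-1}\eps_j\eps'_j\,(\delta'_{j+1}-\delta'_j)\prod_{i<j}\mathbf 1_{\{\eps_i=\eps'_i\}}.$$
The sum telescopes up to the first index at which $\eps$ and $\eps'$ differ, so $|w|\le3$. The martingale of $v$ moves only at the steps $\delta_j$, and that of $w$ only at the steps $\eps_j$.

Let $t$ be the step $\delta_j$. Then $f_{t-1}$ is the uniform probability on the points $(\delta',\eps')$ that agree with the signs already revealed, and $\Delta_tf=\delta_j\delta_j'f_{t-1}$. At these points the coordinate of $w_{t-1}$ is $\delta'_j$. So $\langle\Delta_tf,w_{t-1}\rangle=\delta_j$, and
$$\sum_t\E\big(\Delta_tv\,\langle\Delta_tf,w\rangle\big)=\sum_j\E(v\delta_j)=\E\Big|\sum_j\delta_j\Big|\ge c\sqrt N.$$
For $\ell^1\times\C\to\ell^1$, take $g=v$ and $h=w/3$. This contradicts the first bound of Lemma \ref{jumps}. For $\ell^1\times\ell^\infty\to\C$, take $g=w/3$ and $h=v$. This contradicts the second.
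\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
The first case follows from Theorem \ref{umd}(a) and the bound $\|\beta\|\le6\|S\|$ of Section 6.

For the other upper bounds, recall that martingale transforms by signs have norm at most $Cq$ on $L^q(S^q)$ for $q\ge2$, where $S^q$ is the Schatten class \cite{Ra}. Take $q=\max(2,\log d)$. In the notation of Lemma \ref{random}, we get
$$\|f^\eta\|_{L^2(M_d)}\le Cq\,d^{1/q}\|f\|_{L^\infty(M_d)}\le C\log d\,\|f\|_{L^\infty(M_d)}.$$
The formula $B_0(f,g)=\E_\eta\,f^\eta\cdot g^\eta$ gives $K(0)\le C\log d$ in the second case and $K(0)\le C(\log d)^2$ in the third. Theorem \ref{main}(a) applies.

For the lower bounds it suffices, by Theorem \ref{main}(b), to bound $K=K(\gamma)$ from below for every $\gamma$. Since $K\ge1$, we may assume that $d$ is large. Write $F^+$ and $F^-$ for the strictly upper and strictly lower triangular parts of a matrix $F$. Let $A$ be the matrix of size $d_0=\lfloor\sqrt d\rfloor$ with zero diagonal and entries $1/(\pi(k-i))$ for $i\neq k$. Hilbert's inequality gives $|A|\le1$. Testing on a constant vector gives
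$$\kappa:=|A^+|=|A^-|\ge c\log d.$$
Smaller matrices are completed by zeros. Let $D=\operatorname{diag}(\eps_1,\dots,\eps_d)$. If $F$ has zero diagonal, the entry $(i,k)$ of $DFD$ belongs to the difference of order $\max(i,k)$.

\smallskip
\emph{Second case.} Take $f=DAD$ and $g=Dv$, with $v$ a unit vector. Then
\begin{equation}\label{triangle}
\sum_j\Delta_jf\,\Delta_jg=DA^+v.
\end{equation}
The terms $\gamma(f_{j-1},\Delta_jg)$ are orthogonal in $L^2(\C^d)$, so their sum has norm at most $\|\gamma\|\le K$. Hence $\kappa\le2K$.

\smallskip
\emph{Third case.} For unitary $U,V,W$, the map
$$(u,v)\mapsto U^{-1}\gamma(UuV^{-1},VvW)W^{-1}$$
has the same constant $K$ as $\gamma$. Since $K(\cdot)$ is convex, we may average over $U,V,W$. By Schur's lemma, applied to each of the three groups, the average is $\alpha\beta$ for some $\alpha\in\C$.

Let $F$ and $G$ have zero diagonals, with $F_{ik}G_{ki}=0$ for all $i,k$. In a nonzero product $F_{ik}G_{kl}$ the three indices are then distinct. The two factors have the same order when $k$ is the largest index. The first has smaller order when $l$ is the largest. Therefore
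$$B_{\alpha\beta}(DFD,DGD)=D\big(F^+G^-+\alpha(FG^+)^+\big)D.$$
Order the basis of $\C^{d_0}\otimes\C^{d_0}$ lexicographically. The choice $F=1\otimes A$, $G=A\otimes1$ gives
$$K\ge|A^-\otimes A^++\alpha\,A^+\otimes A|\ge\kappa^2-|\alpha|\kappa.$$
The choice $F=A\otimes1$, $G=1\otimes A$ gives
$$K\ge\big|A^+\otimes\big(A+(\alpha-1)A^+\big)\big|\ge|\alpha-1|\kappa^2-\kappa.$$
We use the first bound if $|\alpha|\le2$ and the second otherwise. In both cases $K\ge\kappa^2-2\kappa$, which is at least $c(\log d)^2$ for large $d$.
\end{proof}

\begin{remark}\label{wavelet}
\normalfont For fixed $d$, the operators of \cite{BGK}, applied entrywise, split the product $\C^d\times M_d\to\C^d$. There $S=\Pi_3$ is the sum of the products of wavelet components of equal scale. If $f$ has a finite wavelet expansion, then $\Pi_3(f,e_s)\to0$ in $L^1$ as $|s|\to\infty$, by the Riemann--Lebesgue lemma. By density the same holds for all $f\in\cH^1$. So $m_X=0$, and Section 6 gives $K(0)\le84\|\Pi_3\|$. Formula \eqref{triangle}, with the roles of the factors exchanged, shows that $K(0)\ge\kappa$. Thus $\|\Pi_3\|\ge c\log d$, whereas the operators of Section 5 with $\gamma=\beta$ are bounded independently of $d$.
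\end{remark}

\end{document}
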